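# THE SPECTRUM OF THE $O(g^6)$ AND $O(g^8)$ FOUR-REGGEON KERNELS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The scale-invariant $O(g^4)$ kernel diagonalized by Corianò and White describes four reggeons that do not interact. We evaluate the $O(g^6)$ and $O(g^8)$ kernels in which one or both ends of this state are attached to the $2\to4$ reggeon vertex. Their eigenvalues are obtained in closed form, for every conformal spin and any simple gauge group. The $O(g^8)$ kernel is the lowest-order pomeron loop. Together with a power-counting argument, the spectra give the leading non-planar small-$x$ term of the twist-two anomalous dimension through six loops.

## 1. INTRODUCTION

The high-energy growth of colour-singlet exchange is governed by the spectrum of the BFKL kernel [1,2]. At leading order the eigenvalue is $\bar\alpha\chi(\nu,n)$, where $\bar\alpha=\alpha_sC_A/\pi$ and $n$ is the conformal spin. Its maximum gives the pomeron intercept. Its collinear pole fixes the leading small-$x$ terms of the gluon anomalous dimension to all orders [3].

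Corianò and White [4] found the spectrum of an $O(g^4)$ kernel built from four-particle $t$-channel states. It contains $\chi^2$ and a new, holomorphically factorized, term. With Wüsthoff they later showed that this kernel is the fourth power of the logarithm of a cross ratio [5]. They also identified it with four-gluon exchange, which is an effect of next-to-next-to-leading logarithmic (NNLL) order.

The complete next-to-leading eigenvalue has since been calculated [6]. The results at NNLL order are planar. They include the eigenvalue of $\mathcal N=4$ super Yang-Mills theory [7], now in closed form at all odd $n$ [8], and the non-conformal part of the QCD kernel [9].

At finite $N$, NNLL is also the order at which two-reggeon and four-reggeon states mix through the $2\to4$ vertex [10]. The resulting pomeron loop has been written as a sum and integral over the quantum numbers of two pomerons. It has been estimated numerically, most recently with zero conformal spin inside the loop [11]. Separately, Kniehl and Velizhanin [12] inferred from a conjectured four-loop anomalous dimension that the BFKL equation must acquire a non-planar NNLL term. We know of no derivation of this term from reggeon interactions.

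In this paper we insert one and two $2\to4$ vertices into the kernel of [4] and diagonalize the result exactly. The new eigenvalues are (25)–(27). They give the quartic Casimir part of the three-loop pomeron exponent in dipole scattering. They also give the first departure from exponential growth in a conformal theory, which occurs at four loops. From their collinear limit we obtain the non-planar NNLL anomalous dimension (33), whose five- and six-loop terms are new.

We use the Wilson-line description of reggeons [13,14] and, in the last Section, twist-two factorization. The five- and six-loop terms also rely on a power-counting estimate, which we give at the usual level of perturbation theory and not as a rigorous bound. We do not resum the interactions inside the loop, and so we do not obtain a complete NNLL intercept.

## 2. THE KERNELS

We take the following facts from [14]. A Wilson line is written $U(x)=\exp(igW^a(x)T^a)$, where $W$ creates a reggeon. The amplitude for two operators separated by rapidity $\eta$ is $\langle O|e^{\eta K}|O'\rangle$, and $K$ is symmetric. At lowest order the product is given by Wick contractions between the two sides, with
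$$\langle W^a(x)|W^b(x')\rangle=-\frac{i}{4\pi}\,\delta^{ab}\ln|x-x'|^2 .$$
The overlap of a four-field and a two-field operator is $O(g^2)$.

For a dipole in representation $R$ we write $U_{12}=U_1U_2^\dagger=e^{igw}$ and
$$O_R=\frac{2}{g^2T_R}\,{\rm Re\,tr}_R(1-U_{12})=w^aw^a-\frac{g^2}{12}\,\hat d_R^{\,abcd}w^aw^bw^cw^d+\dots \tag{1}$$
Here $\hat d_R=d_R/T_R$, and $d_R$ is the symmetrized trace of four generators. The leading-order evolution [13] is
$$K\,{\rm tr}\,U_{12}=-\frac{\alpha_s}{2\pi}\int_z{\rm tr}\big[(U_{1z}-1)\,\hat C\,(U_{z2}-1)\big],\qquad \int_z\equiv\int\frac{d^2z}{\pi}\frac{|x_{12}|^2}{|x_{1z}|^2|x_{z2}|^2},$$
with $\hat C\,Y=[T^a,[T^a,Y]]$. Replacing $\hat C$ by $C_A$ gives the BFKL equation. The remainder $C_A-\hat C$ annihilates single generators, so it begins with four fields:
$$KO_R=K_{\rm BFKL}O_R+V_R+O(g^6),\qquad V_R=-\alpha_s^2\int_z\Gamma_R(u,v),\qquad \Gamma_R=\frac{{\rm tr}_R[u^2(C_A-\hat C)v^2]}{T_R}, \tag{2}$$
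where $u=W_z-W_1$ and $v=W_2-W_z$. This is the $2\to4$ vertex. Next-to-leading corrections to $K$ change only $K_{\rm BFKL}$ and the $O(g^6)$ remainder.

We split the colour tensor as $\Gamma_R=\Gamma_R^++\Gamma_R^-$, with $\Gamma^+_R$ totally symmetric. The part $\Gamma^-_R$ has vanishing cyclic sum over three indices and depends only on $u\wedge v$. With $(u\times v)^a=f^{abc}u^bv^c$, we have
$${\rm tr}_R(u^2v^2)=d_R(u,u,v,v)+\tfrac16T_R|u\times v|^2 .$$
After symmetrization, $\hat C$ multiplies $d_R$ by $4C_A/3$ (by colour conservation) and turns $|u\times v|^2$ into $-2d_A$. Hence
$$\Gamma_R^+=\tfrac13\,(d_A-C_A\hat d_R). \tag{3}$$

We use complex coordinates and conformal invariance to set
$$(x_1,z,x_2)=(0,s\rho,\rho),\qquad (x_{1'},z',x_{2'})=(\infty,1/t,1).$$
Let $L(x)=-\ln|1-x|^2$. The contractions $\langle u|u'\rangle$, $\langle u|v'\rangle$, $\langle v|u'\rangle$ and $\langle v|v'\rangle$ are $i/4\pi$ times
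$$a=L(st\rho),\quad b=L(s\rho)-a,\quad c=L(t\rho)-a,\quad d=L(\rho)-a-b-c .$$
The Born amplitude is $-N_Af_B/4\pi^2$, where $f_B=\frac12L(\rho)^2$ and $N_A$ is the dimension of the group. The four-reggeon kernels are
$$f_0=\tfrac1{24}L(\rho)^4,\qquad f_1=\tfrac14\int_z(a+b)^2(c+d)^2,$$
$$f_+=\tfrac14\int_z\int_{z'}(a^2d^2+b^2c^2+4abcd),\qquad f_-=\tfrac12\int_z\int_{z'}(ad-bc)^2. \tag{4}$$
Apart from colour factors and $(4\pi)^{-4}$, Wick's theorem gives $576f_0$ for two factors $w^4$ and $96f_1$ for $w^4$ with one vertex. For two vertices it gives $16f_+$ or $8f_-$, according to the colour symmetry. The kernel of [4,5] is $f_0$.

Let $\Lambda_i(\nu,n)$ be the eigenvalue of $f_i$ divided by that of $f_B$. Let $A(\eta)$ be the same ratio for $\langle O_R|e^{\eta K}|O_{R'}\rangle$, and write
$$\ln A=\kappa_0+\kappa_1\eta+\tfrac12\kappa_2\eta^2+\dots$$
The terms of $\kappa_1$ containing $\hat d_{R'}$ come from contracting $V_R$ with the quartic term of $O_{R'}$. The symmetry of $K$ then gives those containing $\hat d_R$. The leading quartic Casimir terms are therefore
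$$\delta\kappa_0=-\frac{\alpha_s^2}{N_A}\,\hat d_R\!\cdot\!\hat d_{R'}\,\Lambda_0,\qquad \delta\kappa_1=-\frac{\alpha_s^3}{6\pi N_A}\big(d_A\!\cdot\!\hat d_R+d_A\!\cdot\!\hat d_{R'}-C_A\,\hat d_R\!\cdot\!\hat d_{R'}\big)\Lambda_1 . \tag{5}$$
The other terms of these orders have colour graphs with at most six vertices. When all fields are adjoint they reduce to powers of $C_A$.

In a conformal theory $K_{\rm BFKL}$ acts as a number, and subtracting a number from $K$ does not change $\kappa_2$. Letting one factor of $K$ act on each dipole and using (2), we find
$$\kappa_2=-\frac{\alpha_s^4}{8\pi^2N_A}\big(2\,\Gamma_R^+\!\cdot\!\Gamma_{R'}^+\,\Lambda_++\Gamma_R^-\!\cdot\!\Gamma_{R'}^-\,\Lambda_-\big)+O(\alpha_s^5). \tag{6}$$
In QCD this is the four-reggeon contribution. The running coupling adds two-reggeon terms to it.

## 3. EVALUATION OF THE KERNELS

We use the method of single-valued integration [15,16]. In this Section an integral with limits means
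$$\int_0^\rho dx\,F\equiv\int\frac{d^2x}{\pi}\Big(\frac1{\bar x}+\frac1{\bar\rho-\bar x}\Big)F .$$
Since $\partial_x(1/\bar x)=\pi\delta^2(x)$, it obeys the ordinary rules
$$\partial_\rho\int_0^\rho dx\,F=F(\rho),\qquad \int_0^\rho dx\,\partial_xG=G(\rho)-G(0). \tag{7}$$
The second rule holds for single-valued $G$ with at most logarithmic singularities and growth. All integrals below have these properties [16] and vanish at $\rho=0$. Each is therefore fixed by its holomorphic derivative. In this notation $\int_z=\int_0^1ds/s(1-s)$.

We introduce the letters
$$o=\frac{dx}{x},\qquad l=\frac{dx}{1-x},\qquad e=o+l,\qquad M=e+o .$$
A word ending in $l$ denotes the corresponding iterated integral, with the leftmost letter outermost. These are Brown's single-valued polylogarithms [15]. For example, $f_B=ll$ and $f_0=llll$.

Let $\tau=-\ln(1-\rho)$. Exchanging $x_1$ and $x_2$ sends $\tau\to-\tau$, $l\to-l$ and $M\to M$. We call a word in $l$ and $M$ even or odd according to its number of letters $l$.

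For $f_1$ we write the measure as $e+(1-\rho)\,dz/(\rho-z)(1-z)$. The map $z\to(\rho-z)/(1-z)$ preserves the integrand and turns the second term into $o$. Thus
$$f_1=\tfrac14\int_0^\rho M\,L(z)^2\,[L(\rho)-L(z)]^2=llMll, \tag{8}$$
as one sees by differentiating twice with respect to $\tau$.

Now consider $I[F]=\int_z\int_{z'}F$, with $F=abcd$ or $F=a^2d^2+b^2c^2$. The measure is flat in
$$\theta=\ln\frac{s}{1-s}-\frac\tau2,\qquad \theta'=\ln\frac t{1-t}-\frac\tau2 .$$
Exchanging the ends of either dipole only changes signs among $\tau,\theta,\theta'$. These exchanges permute $a,b,c,d$ transitively, up to a common sign. The four terms of the chain rule for $\partial_\tau F$ are therefore related by symmetry, and it suffices to compute
$$\frac{\partial d}{\partial\tau}\Big|_{\theta,\theta'}=\frac{(1-s)(1-t)}{2(1-st\rho)}\Big(\frac1{1-s\rho}+\frac1{1-t\rho}\Big).$$
The two terms contribute equally. With $z=s\rho$ and $r=st\rho$ we define, for any two letters,
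$$\langle\Phi\rangle_{\mu\mu'}=\int_0^\rho\mu(z)\int_0^z\mu'(r)\,\Phi(a,b,c,d).$$
Writing $F_d=\partial F/\partial d$, we then have
$$I[F]=4\,l\,\big[\langle F_d\rangle_{ee}\big]_{\rm odd}. \tag{9}$$

If $\Phi$ depends only on $a$ and $b$, the bracket is already an iterated integral. If $\Phi$ has a factor $c$ or $d$, it vanishes at $z=\rho$. We can then differentiate at fixed $z$ and $r$ with no boundary term:
$$\partial_\rho\Phi=\frac{\Phi_d}{1-\rho}+\frac{t\,\Psi}{1-t\rho},\qquad \Psi=\Phi_c-\Phi_d .$$
This gives two reduction rules,
$$\langle\Phi\rangle_{o\mu}=l\,\langle\Phi_d\rangle_{o\mu}+o\,\langle\Psi|_{b\leftrightarrow c}\rangle_{l\mu},\qquad \langle\Phi\rangle_{le}=l\,\langle\Phi_d\rangle_{le}+l\,\langle\Psi|_{a\leftrightarrow d}\rangle_{ol}. \tag{10}$$
The first follows from $s\leftrightarrow t$. The second follows from the substitution $s\to(1-t)/(1-t\rho)$, $t\to(1-s)/(1-s\rho)$. This exchanges $a$ and $d$, preserves the antiholomorphic measure, and maps
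$$\frac{\rho\,ds\,dt}{1-st\rho}\;\longleftrightarrow\;\frac{\rho(1-\rho)\,ds\,dt}{(1-s\rho)(1-t\rho)(1-st\rho)} .$$

We also need $\langle c\rangle_{lo}=2oll$, whose derivative factorizes into $L(\rho)^2/\rho$, and $\langle c+d\rangle_{ll}=lll$. Applying (10) then gives, in turn,
$$\langle c\rangle_{le}=lol,\qquad \langle c\rangle_{ll}=lol-2oll,\qquad\langle d\rangle_{ol}=lol-oll,$$
$$\langle bd\rangle_{ol}=l\langle b\rangle_{ol}-o\langle c\rangle_{ll}=loll-olol+2ooll,$$
$$\langle d^2\rangle_{ol}=2l\langle d\rangle_{ol}-2o\langle d\rangle_{ll}=2(llol-loll-olll+olol-2ooll).$$
The two brackets required in (9) are
$$\langle abc\rangle_{ee}=ol\langle d\rangle_{ol}+l\langle bd\rangle_{ol}=(ollo-olol+llol-lolo+2lool)\,l,$$
$$\begin{aligned}\langle a^2d\rangle_{ee}&=l\langle a^2\rangle_{ee}-o\langle a^2\rangle_{le}-l\langle d^2\rangle_{ol}\\&=2(leel-olel-lllo+llol+loll-lolo+2lool)\,l .\end{aligned}$$
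Substituting $o=(M-l)/2$ and $e=(M+l)/2$, we obtain
$$f_+=l\,(5\,lMMl-2\,MlMl-2\,lMlM+MllM)\,l, \tag{11}$$
$$f_-=l\,(4\,lMMl-MlMl-lMlM-MllM+3\,llll)\,l. \tag{12}$$

The derivation applies equally to ordinary integrals of holomorphic logarithms, and this provides a check. Expanding (4) directly in that case gives $f_+=\tau^4/24+\dots$ and $f_-=\tau^6/288+\dots$. The same values follow from (11) and (12) with $M=\coth(\tau/2)\,d\tau$.

## 4. THE SPECTRUM

The kernels act with measure $d^2x_{1'}d^2x_{2'}/|x_{1'2'}|^4$. By conformal invariance [2] it is enough to use the forward eigenfunctions $x_{12}^{\,m+1}\bar x_{12}^{\,-\bar m}$, where
$$m=\tfrac n2+\gamma-1,\qquad\bar m=\tfrac n2-\gamma,\qquad \gamma=\tfrac12+i\nu .$$
The eigenvalues of (4) depend only on $|n|$ and vanish for odd $n$. We take $n\ge0$ and $0<{\rm Re}\,\gamma<1$.

With $x_{1,2}=\pm1$ and $x_{1',2'}=y_0\pm y$ we have $X\equiv2/\rho-1=(1+y^2-y_0^2)/2y$. Trading $y_0$ for $X$ shows that the eigenvalue of a kernel $f$ is $\int d^2X\,f\,\mathcal P$, where
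$$\mathcal P=\frac12\int d^2y\,\frac{y^m\,\bar y^{-1-\bar m}}{|1-2Xy+y^2|}. \tag{13}$$
This function has logarithmic singularities at $X=\pm1$ and decays as a power at infinity, with bounds uniform in ${\rm Im}\,\gamma$. It has parity $(-1)^n$ in $X$. The substitution $y\to1/\bar y$ shows that $m\leftrightarrow\bar m$ is equivalent to $X\to\bar X$.

Let $\Delta F=F(m)-F(m-1)$ and $\Sigma F=F(m)+F(m-1)$, at fixed $\bar m$. Integration by parts in $y$ gives the Legendre relations
$$\partial_X(X^2-1)\partial_X\mathcal P=m(m+1)\mathcal P,\qquad (X-1)\,\partial_X\Sigma\mathcal P=m\,\Delta\mathcal P, \tag{14}$$
the second for ${\rm Re}\,\gamma>\frac12$.

For a word $\mathbf w$ in $l$ and $M$ we define
$$\lambda_{\mathbf w}(m,\bar m)=-\frac{\bar m(\bar m+1)}{\pi^2}\int d^2X\,\mathcal P\,\partial_X(\mathbf wl). \tag{15}$$
The integral converges absolutely, so $\lambda_{\mathbf w}$ is analytic and polynomially bounded in closed substrips. It vanishes unless $n$ has the parity of $\mathbf w$. It also vanishes at $m=\bar m=0$, because of the prefactor.

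If $\mathbf w$ is even, the kernel $l\mathbf wl$ is $O(|X|^{-2})$ up to logarithms, and $(X^2-1)\partial_X(l\mathbf wl)=-2\,\mathbf wl$. The eigenvalue of $f_B$ is $2\pi^2/m(m+1)\bar m(\bar m+1)$ [2]. The first relation in (14) therefore shows that $\lambda_{\mathbf w}$ is the normalized eigenvalue $\Lambda$ of $l\mathbf wl$. In particular, $\lambda_\emptyset=1$.

Since $e=-d\ln(X-1)$, the second relation gives $m\Delta\lambda_{e\mathbf w}=\Sigma\lambda_{\mathbf w}$. At alternate values of $n$ this reads
$$\lambda_{M\mathbf w}(m)-\lambda_{l\mathbf w}(m-1)=\frac2m\lambda_{\mathbf w}(m),\qquad \lambda_{l\mathbf w}(m)-\lambda_{M\mathbf w}(m-1)=\frac2m\lambda_{\mathbf w}(m-1). \tag{16}$$

We first construct a particular solution. Let $S(m)=\psi(m+1)-\psi(1)$ and $\sigma(m)=S(m)-1/2m$. With $k=m+i$, define
$$\{\beta_j,\;p,\;q\}=\sum_{i\ge1}(-1)^{i-1}\Big\{\frac1{k^j},\;\frac{\sigma(k)}{k^2},\;\frac{\sigma(k)^2}{k^2}\Big\},\qquad \{\xi,\;\upsilon\}=\sum_{i\ge1}\Big\{\frac1{k^3},\;\frac{\sigma(k)}{k^3}\Big\}. \tag{17}$$
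For words in $e$ and $o$ we set $H_\emptyset=1$, $H_{\mathbf wo}=0$ and
$$\begin{aligned}
&H_e=2S,\qquad H_{ee}=2S^2,\qquad H_{oe}=2\beta_2,\\
&H_{eee}=\tfrac43S^3-\tfrac23\xi,\qquad H_{oee}=4p,\qquad H_{eoe}=-2\xi,\qquad H_{ooe}=4(S\beta_2-p),\\
&H_{eeee}=\tfrac23S^4-\tfrac43S\xi,\qquad H_{oeee}=4q+\beta_4,\qquad H_{eoee}=-4\upsilon,\\
&H_{ooee}=8(Sp-q),\qquad H_{eeoe}=4(\upsilon-S\xi),\qquad H_{oeoe}=2\beta_4,\\
&H_{eooe}=2\beta_2^2,\qquad H_{oooe}=4(S^2\beta_2-2Sp+q)+\beta_4 .
\end{aligned} \tag{18}$$
These satisfy $m\Delta H_{e\mathbf w}=\Sigma H_{\mathbf w}$ and $m\Sigma H_{o\mathbf w}=\Delta H_{\mathbf w}$. Each entry is checked with the product rules
$$2\Delta(FG)=\Sigma F\,\Delta G+\Delta F\,\Sigma G,\qquad 2\Sigma(FG)=\Sigma F\,\Sigma G+\Delta F\,\Delta G .$$
Extending $H$ linearly, we find that (16) is solved by
$$\lambda^0_{\mathbf w}=\sum_{\mathbf w_1\mathbf w_2=\mathbf w}H_{\mathbf w_1}(m)\,H_{\tilde{\mathbf w}_2}(\bar m), \tag{19}$$
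where a tilde reverses a word. Using a bar for functions of $\bar m$, we define
$$\chi=-S-\bar S,\qquad \chi''=\partial_\gamma^2\chi=2(\xi+\bar\xi),\qquad B_j=\beta_j+\bar\beta_j,$$
$$\Theta=q+\bar q+\tfrac14B_4-(S-\bar S)(p-\bar p)-S\bar S\,B_2 . \tag{20}$$

To fix the homogeneous solution we use complex conjugation. In Brown's construction [15], the conjugate of a word equals the reversed word plus words that are shorter by at least three letters. Apply this to $l\mathbf wl$, with $\mathbf w$ even and of length at most three. The correction is even, has at most two letters, and vanishes at $\rho=0$. It can only be a multiple of $ll$. Hence, for such words,
$$\lambda_{\mathbf w}(\bar m,m)=\lambda_{\tilde{\mathbf w}}(m,\bar m)+{\rm const}. \tag{21}$$

We proceed by induction on the length. If $\lambda_{\mathbf w}=\lambda^0_{\mathbf w}$, then (16) shows that $\lambda-\lambda^0$ is the same function $C(\bar m)$ for $M\mathbf w$ and for $l\mathbf w$. The strips for successive $n$ overlap, so $C$ is analytic for ${\rm Re}\,\bar m>-1$. One of the two words is even; let $\tilde C$ be the function belonging to its reverse. By (21), $C(m)-\tilde C(\bar m)$ takes a single value on all the lines $m+\bar m+1=0,2,4,\dots$. Thus $C$ has period two. Being polynomially bounded, it is constant.

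For one and two letters this constant is zero, because
$$\lambda^0_l=-2\chi,\qquad \lambda^0_{Ml},\ \lambda^0_{lM}=2\chi^2\pm2(\beta_2-\bar\beta_2)$$
already vanish at $m=\bar m=0$. For three letters a constant remains, and by (16) it adds a multiple of $S(m)$ at four letters. The kernels $f_\pm$ are real and their $\lambda^0$ are symmetric in $m$ and $\bar m$, so the periodicity argument applies again. We conclude that
$$\Lambda_0=\lambda^0_{ll},\qquad\Lambda_1=\lambda^0_{lMl}+k_1,\qquad \Lambda_\pm=\lambda^0_\pm+k_\pm+k'_\pm\chi, \tag{22}$$
with five unknown constants. Here $\lambda^0_\pm$ is (19) for the brackets in (11) and (12). Their coefficients in the letters $e,o$ are unchanged by $e\leftrightarrow o$, and are

| | $eeee$ | $eeeo$ | $eeoe$ | $eeoo$ | $eoee$ | $eoeo$ | $eooe$ | $eooo$ |
|---|---|---|---|---|---|---|---|---|
| $f_+$ | 2 | −4 | 4 | −2 | 4 | −10 | 10 | −4 |
| $f_-$ | 4 | −8 | 2 | 2 | 2 | −2 | 8 | −8 |

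To find the constants we continue (16) to $\bar m=0$ and iterate from the zero at $m=0$. This gives $\lambda_{M^k}(1,0)=2^k$. For words containing $l$, the only non-zero values at $m=1,2,3$ are
$$\lambda_{M^jlM^k}(2,0)=3\cdot2^k,\qquad\lambda_{M^ilM^jlM^k}(3,0)=5\,(2/3)^i\,2^k .$$
It follows that
$$\Lambda_1(1,0)=\Lambda_\pm(1,0)=\Lambda_-(3,0)=0,\qquad \Lambda_1(3,0)=\Lambda_+(3,0)=5. \tag{23}$$
Using the Euler sum $p(0)=\zeta_3/4$, the functions (20) take the values

| $(m,\bar m)$ | $\chi$ | $\chi''$ | $B_2$ | $B_4$ | $\Theta$ |
|---|---|---|---|---|---|
| $(1,0)$ | $-1$ | $4\zeta_3-2$ | $1$ | $1$ | $\frac12\zeta_3$ |
| $(3,0)$ | $-\frac{11}6$ | $4\zeta_3-\frac{251}{108}$ | $\frac{31}{36}$ | $\frac{1231}{1296}$ | $\frac{11}{12}\zeta_3-\frac5{18}$ |

The six conditions (23) on five constants are consistent. For every even $n$, including $n=0$, we obtain
$$\Lambda_0=2(\chi^2-B_2), \tag{24}$$
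$$\Lambda_1=-\tfrac43\chi^3+4\chi B_2-\tfrac43\chi''+\tfrac{16}3\zeta_3, \tag{25}$$
$$\Lambda_+=\tfrac43\chi^4-16\chi^2B_2+20B_2^2+\tfrac{28}3\chi\chi''-24B_4-16\,\Theta-\tfrac{136}3\zeta_3\chi, \tag{26}$$
$$\Lambda_-=\tfrac83\chi^4-32\chi^2B_2+16B_2^2+\tfrac{20}3\chi\chi''-80\,\Theta-\tfrac{200}3\zeta_3\chi. \tag{27}$$

Equation (24) is the known spectrum [4,5], and $2\pi B_2$ is the holomorphically factorized eigenvalue of [4]. The three new eigenvalues are finite sums of products of a function of $m$ and a function of $\bar m$. They are real for real $\nu$. They also have uniform transcendental weight. This was not imposed, and it requires the rational parts of all five constants to vanish.

## 5. SMALL-$x$ BEHAVIOUR

We set $n=0$ and expand about $\gamma=0$:
$$\chi=\frac1\gamma+2\zeta_3\gamma^2+2\zeta_5\gamma^4+\dots,\quad B_2=\frac1{\gamma^2}+3\zeta_3\gamma+\tfrac{15}2\zeta_5\gamma^3+\dots,\quad B_4=\frac1{\gamma^4}+\tfrac{15}2\zeta_5\gamma+\dots$$
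Separating the first term of each sum in (20) gives
$$\Theta=-\frac{3\zeta_3}{2\gamma}-(\zeta_5+2\zeta_2\zeta_3+Z)\,\gamma+O(\gamma^2),\qquad Z=2q'(0)+\tfrac12\beta_4'(0)+p''(0).$$
Let $S_r(k)=\sum_{j\le k}j^{-r}$, and let $E_1,\dots,E_4$ be the sums over $k\ge1$, with sign $(-1)^{k-1}$, of $S_1/k^4$, $S_2/k^3$, $S_3/k^2$ and $S_1^2/k^3+S_1S_2/k^2$. Then
$$Z=12E_1+6E_2+2E_3-4E_4-3\zeta_2\zeta_3-\tfrac{75}8\zeta_5 .$$
The known values [17] are
$$E_1=\tfrac{59}{32}\zeta_5-\tfrac12\zeta_2\zeta_3,\quad E_2=\tfrac58\zeta_2\zeta_3-\tfrac{11}{32}\zeta_5,\quad E_3=\tfrac34\zeta_2\zeta_3-\tfrac{21}{32}\zeta_5,\quad E_4=\tfrac{73}{32}\zeta_5-\tfrac7{16}\zeta_2\zeta_3 .$$
They give $Z=\frac14\zeta_5-2\zeta_2\zeta_3$, and so
$$\Lambda_1=12\zeta_3-2\zeta_5\gamma^2+O(\gamma^3),\qquad \Lambda_+=\frac{72\zeta_3}\gamma+O(\gamma),\qquad \Lambda_-=180\,\zeta_5\gamma+O(\gamma^2). \tag{28}$$
The eigenvalue $\Lambda_0=2\zeta_3\gamma+\dots$ has no pole and will not contribute.

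Now take $R=R'$, and let $\omega$ be conjugate to $\eta$. Projecting the resolvent of $K$ on $O_R$ gives, to NNLL accuracy,
$$A(\omega)=\frac{e^{\kappa_0}}{\omega-\kappa_1-\sum_{k\ge0}\mu_k/\omega^{k+1}} .$$
Here $\mu_k=O(\alpha_s^{4+k})$ is the normalized eigenvalue of $\langle V_R|K^k|V_R\rangle$ at lowest order, and $\mu_0=\kappa_2$.

Twist-two factorization states that $A(\omega)$ equals $[1-\gamma(\omega)/\gamma]^{-1}$ times a function regular at $\gamma=0$ in each order, where $\gamma(\omega)=\bar\alpha/\omega+\dots$ is the anomalous dimension. Thus $\gamma(\omega)$ is the residue of $\ln A$, and its four-reggeon part is
$$\delta\gamma(\omega)=\mathop{\rm Res}_{\gamma=0}\;\frac{\delta\kappa_1+\sum_k\mu_k/\omega^{k+1}}{\omega-\bar\alpha\chi}. \tag{29}$$
The expansion in $\alpha_s$ is made before taking the residue. The running coupling, and the shift of $\gamma$ by $\omega/2$ between energy scales, change (29) only beyond NNLL.

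At four loops (3), (5), (6) and (28) give the colour factor
$$C_A\big(2\,d_A\!\cdot\!\hat d_R-C_A\,\hat d_R\!\cdot\!\hat d_R\big)+(d_A-C_A\hat d_R)^2=d_A\!\cdot\!d_A .$$
The dependence on the probe cancels, as it must. This is an independent test of (25)–(27): it requires both the ratio $72/12$ in (28) and the absence of a pole in $\Lambda_-$. The result is
$$\delta\gamma=-\frac{2\zeta_3\,\alpha_s^4}{\pi^2\omega^2}\,\frac{d_A\cdot d_A}{N_A}. \tag{30}$$

To go further we choose adjoint dipoles, for which $\Gamma^+=0$. We then have
$$\mu_k=O(\gamma)\quad\text{for all }k . \tag{31}$$
For $k=0$ this is contained in (28). For $k\ge1$ we use power counting. Since $\mathcal P=O(1/\gamma)$ and the Born eigenvalue has a double pole, it is enough that the kernel be $O(|\rho|^3)$ up to logarithms, and hence integrable over $X$. On four-field singlets [13],
$$K\propto\sum_{i\ne j}\int\frac{d^2z\,|x_{ij}|^2}{|x_{iz}|^2|x_{jz}|^2}\,D_i\cdot D_j,\qquad D_i=(W_i-W_z)\times\frac{\partial}{\partial W_i}.$$
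Consider an annulus that separates the two dipoles and contains no integration point, with ratio of radii $\delta\ll1$. Emitting a gluon across it from two points on the same side costs $\delta^2$. There are three cases.

- If there is no such emission, each of the four propagators costs $\delta$.
- If there are two or more, they cost at least $\delta^4$.
- If there is exactly one, note that $K$ and $V_A$ are at most quadratic in the new field $W_z$. The quartic polynomial in field differences produced by that emission therefore vanishes when the fields on its original side are equal. Later emissions preserve this property to leading order in $\delta$, because they shift those fields equally. The field of the other dipole is constant on that side up to $O(\delta)$, so the total cost is at least $\delta^3$.

Multiplying over all such annuli gives $|\rho|^3$, and the integrals over their radii give logarithms. This yields (31). The terms with $k\ge1$ in (29) consequently begin at seven loops.

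For $SU(N)$, $d_A\cdot d_A/N_A=N^2(N^2+36)/24$. As an operator on symmetric colour pairs, $\Gamma_A=\varphi^2(2\varphi-N)/N$ with $\varphi=N-\hat C/2$. The eigenvalues of $\varphi$ are $N$, $N/2$ and $\mp1$, with multiplicities $1$, $N^2-1$ and $\frac14N^2(N\pm3)(N\mp1)$. Hence $\Gamma_A\cdot\Gamma_A=\frac32(N^2+4)N_A$, and the non-planar terms in (29) are
$$\delta\kappa_1\big|_{\rm np}=-\tfrac14\alpha_s^2\bar\alpha\,\Lambda_1,\qquad \mu_0=-\tfrac3{16}\alpha_s^2\bar\alpha^2\Big(1+\frac4{N^2}\Big)\Lambda_- . \tag{32}$$
Inserting (28), we obtain the non-planar NNLL anomalous dimension
$$\gamma_{\rm np}(\omega)=-\alpha_s^2\left[3\zeta_3\Big(\frac{\bar\alpha}\omega\Big)^2+\Big(\frac{133}4+\frac{135}{N^2}\Big)\zeta_5\Big(\frac{\bar\alpha}\omega\Big)^4+O\Big(\frac{\bar\alpha^5}{\omega^5}\Big)\right]. \tag{33}$$
The five-loop term vanishes. The result applies to $\mathcal N=4$ super Yang-Mills theory and to the $n_f$-independent part of $\gamma_{gg}$ in QCD.

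The four-loop term can be compared with [12]. The non-planar results there are normalized as $-2\gamma$, as their Konishi value shows. In units of $(48/N^2)(\bar\alpha/4)^4$, (33) then gives $+192\zeta_2\zeta_3/\omega^2$. Equation (44) of [12] has exactly this magnitude, but is printed with a minus sign. We have not redone their analytic continuation. Their own expansion (46), which is numerically $-797(\omega-1)+1184(\omega-1)^2+\dots$, favours the plus sign: our pole alone has Taylor coefficients $-759$ and $1139$ at that point.

In QCD, (30) corresponds to the term $3072\,\zeta_2\zeta_3\,(\alpha_s/4\pi)^4\,(d_A\cdot d_A/N_A)\ln x$ in $xP_{gg}$. The complete four-loop splitting functions have recently been calculated [18]; we have not compared with their colour decomposition.

Finally, we evaluate the spectra at $\nu=n=0$. There $\chi=4\ln2$, $\chi''=28\zeta_3$, $B_2\simeq7.32772$, $B_4\simeq31.6462$ and $\Theta\simeq-5.3787$, so that
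$$\Lambda_0\simeq0.72,\qquad\Lambda_1\simeq14.4,\qquad\Lambda_+\simeq298,\qquad\Lambda_-\simeq44.4 .$$
For quark dipoles $\Gamma_F=\frac12u^au^av^bv^b$, and (6) becomes
$$\kappa_2=-\frac{\alpha_s^4}{48\pi^2}\Big[(N^2+1)\Lambda_++(N^2-2)\Lambda_-\Big]. \tag{34}$$
This is the coefficient of $1/\omega$ in the pomeron self-energy, with all conformal spins in the loop summed and the full dependence on $N$ retained. For $N=3$ and $\nu=n=0$ it equals $-6.9\,\alpha_s^4$. At this order the pomeron loop therefore makes the effective intercept decrease with rapidity.
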